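\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Relative asymptotics for Nikishin systems]{Relative asymptotics of multiple orthogonal polynomials for Nikishin systems beyond the M\'at\'e--Nevai--Totik condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the multiple orthogonal polynomials of two Nikishin systems whose generating measures have almost everywhere positive derivatives. The number of measures is arbitrary, and consecutive supports may touch. The perturbations need to satisfy the M\'at\'e--Nevai--Totik condition only outside a set on which the measures satisfy Szeg\H{o}'s condition. In particular, for disjoint consecutive supports it is enough that one of the two conditions holds near each point. We show that neither local condition can be relaxed, even at a single point.
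\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\mu$ be a finite positive measure on $\Delta=[a,b]$ with $\mu'>0$ a.e., and let $\rho\ge0$ be $\mu$-integrable. Denote by $p_n$ and $\wt p_n$ the orthonormal polynomials of $\mu$ and $\rho\mu$, with positive leading coefficients. The basic question of relative asymptotics is whether
\begin{equation}\label{scalar}
\lim_{n\to\infty}\frac{\wt p_n(z)}{p_n(z)}=\mathsf S_\Delta(\rho;z):=
\exp\left(\frac{\sqrt{(z-a)(z-b)}}{2\pi}\int_a^b\frac{\log\rho(x)}{x-z}\frac{dx}{\sqrt{(b-x)(x-a)}}\right)
\end{equation}
in $\CC\setminus\Delta$. Two sufficient conditions are classical. The first is that both measures satisfy Szeg\H{o}'s condition on all of $\Delta$ \cite{Sz}. The second, due to M\'at\'e, Nevai and Totik \cite{MNT} (see also Rakhmanov \cite{Rak}), is that $\Pi\rho^{\pm1}\in L^\infty(\mu)$ for some polynomial $\Pi\not\equiv0$. Nevai conjectured, on the unit circle, that integrability of $\log\rho$ is enough. This was disproved by Borichev, Kononova and Sodin \cite{BKS}. For versions of the M\'at\'e--Nevai--Totik theory with varying measures, see \cite{BCL,CL}.

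For Nikishin systems, Aptekarev \cite{Apt} found the strong asymptotics for Szeg\H{o} weights and diagonal multi-indices; see also \cite{GL}. L\'opez Garc\'ia and L\'opez Lagomasino obtained relative asymptotics for rational perturbations in \cite{LL1}. The work closest to ours is their paper \cite{LL2}. It treats M\'at\'e--Nevai--Totik perturbations of two generating measures on disjoint intervals, with $n_1-n_2$ bounded. Two problems are left open there: to allow more than two measures, and to find weaker conditions for \eqref{scalar}. We address both, with emphasis on the second. Our hypothesis is weaker than each of the classical ones already for one measure.

\subsection{Nikishin systems and multiple orthogonal polynomials}
Let $\Delta_1,\dots,\Delta_m$, $m\ge1$, be compact intervals such that each $\Delta_k\cap\Delta_{k+1}$ is empty or a single point, called a \emph{contact point}. Let $\delta$ be the monic polynomial with simple zeros at the contact points ($\delta\equiv1$ if there are none). Put $\Delta_0=\Delta_{m+1}=\emptyset$ and
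\[
J_k=(\Delta_{k-1}\cup\Delta_{k+1})\setminus\{\delta=0\}.
\]
Let $\sigma_k$ be a finite positive measure on $\Delta_k$ with non-zero absolutely continuous part and no mass on $\Delta_k\cap\Delta_{k\pm1}$. We require
\begin{equation}\label{finite}
\int\cdots\int\frac{d\sigma_1(x_1)\cdots d\sigma_m(x_m)}{|x_1-x_2|\cdots|x_{m-1}-x_m|}<\infty,
\end{equation}
which is automatic without contact points. Write $\wh\nu(z)=\int(z-x)^{-1}d\nu(x)$, and set $s_{k,k}=\sigma_k$ and $ds_{k,j}=\wh s_{k+1,j}\,d\sigma_k$ for $k<j$. The Nikishin system $\mathcal N(\sigma_1,\dots,\sigma_m)$ is $(s_{1,1},\dots,s_{1,m})$.

We work with multi-indices in
\[
\Z_+^m(\circledast)=\{\n\in\Z_+^m:\ n_j\le n_i+1\text{ for }i<j\},
\]
and write $N_{\n,k}=n_k+\dots+n_m$ and $|\n|=N_{\n,1}$. The multiple orthogonal polynomial $Q_\n$ is the unique monic polynomial of degree $|\n|$ with
\begin{equation}\label{orth}
\int x^\nu Q_\n(x)\,ds_{1,j}(x)=0,\qquad 0\le\nu<n_j,\quad 1\le j\le m.
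\end{equation}
Its functions of the second kind are
\[
\Psi_{\n,0}=Q_\n,\qquad \Psi_{\n,k}(z)=\int\frac{\Psi_{\n,k-1}(x)}{z-x}\,d\sigma_k(x),\quad 1\le k\le m.
\]
Let $Q_{\n,k}$ be the monic polynomial formed with the $N_{\n,k}$ zeros of $\Psi_{\n,k-1}$ in $\C\setminus\Delta_{k-1}$ (see Lemma \ref{algebra}). Thus $Q_{\n,1}=Q_\n$, and we put $Q_{\n,0}=Q_{\n,m+1}=1$. A tilde marks the objects attached to a second system $\mathcal N(\wt\sigma_1,\dots,\wt\sigma_m)$ on the same intervals.

For a compact set $E\subset\R$, regular for the Dirichlet problem, let $G_E(z,y)$ and $\omega_E(z,\cdot)$ be the Green function and the harmonic measure of $\CC\setminus E$. Put $\omega_E=\omega_E(\infty,\cdot)$ and $P_E[f](z)=\int f\,d\omega_E(z,\cdot)$. For $\Delta=[a,b]$,
\begin{equation}\label{poisson}
P_\Delta[f](z)=\int f(x)\,\mathrm{Re}\frac{\sqrt{(z-a)(z-b)}}{z-x}\,d\omega_\Delta(x),\qquad
\log|\mathsf S_\Delta(\rho;\cdot)|=-\tfrac12P_\Delta[\log\rho].
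\end{equation}
A regular set $E$ is a \emph{Parreau--Widom set} if the maxima of $G_E(\cdot,\infty)$ over the bounded gaps of $E$ have a finite sum. Examples are finite unions of intervals and Cantor sets that are homogeneous in Carleson's sense.

\begin{definition}\label{compatible}
Let $E\subset\Delta$ be empty or a Parreau--Widom set. Two finite positive measures $\sigma,\wt\sigma$ on $\Delta$ with $\sigma',\wt\sigma'>0$ a.e.\ are \emph{$E$-compatible} if
\begin{itemize}
\item[i)] $\log\sigma'$ and $\log\wt\sigma'$ belong to $L^1(\omega_E)$, in case $E\ne\emptyset$;
\item[ii)] $|\Pi|\sigma\le\wt\sigma$ and $|\Pi|\wt\sigma\le\sigma$ on $\Delta\setminus E$, for some polynomial $\Pi\not\equiv0$.
\end{itemize}
\end{definition}

For $E=\emptyset$ this is the M\'at\'e--Nevai--Totik condition, and for $E=\Delta$ it is Szeg\H{o}'s. On $E$ the singular parts of the two measures are unrelated, and $\wt\sigma'/\sigma'$ may be unbounded near every point.

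Put $\rho_k=\wt\sigma_k'/\sigma_k'$. The limits are expressed through the solution of
\begin{equation}\label{system}
\Phi_k=\mathsf S_{\Delta_k}\Big(\frac{\rho_k}{\Phi_{k-1}\Phi_{k+1}};\cdot\Big),\qquad
\sup_{J_k}\frac{|\log\Phi_k|}{1+|\log|\delta||}<\infty,\qquad 1\le k\le m,
\end{equation}
where $\Phi_0=\Phi_{m+1}=1$. Under the hypotheses below it exists and is unique (Lemma \ref{contraction}).

\begin{theorem}\label{main}
There is $\eta>0$, depending only on $\Delta_1,\dots,\Delta_m$, with the following property. Let $\mathcal N(\sigma_1,\dots,\sigma_m)$ and $\mathcal N(\wt\sigma_1,\dots,\wt\sigma_m)$ be Nikishin systems such that each pair $\sigma_k,\wt\sigma_k$ is $E_k$-compatible for some $E_k$ disjoint from $\Delta_{k-1}\cup\Delta_{k+1}$. Let $\Lambda\subset\Z_+^m(\circledast)$ be an infinite set in which all but finitely many multi-indices satisfy $n_1-n_m\le\eta|\n|$. Then, for $1\le k\le m$,
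\begin{align}
\lim_{\n\in\Lambda}\frac{\wt Q_{\n,k}(z)}{Q_{\n,k}(z)}&=\frac{\Phi_k(z)}{\Phi_k(\infty)},&&z\in\CC\setminus\Delta_k,\label{limQ}\\
\lim_{\n\in\Lambda}\frac{\wt\Psi_{\n,k}(z)}{\Psi_{\n,k}(z)}&=\frac{\Phi_{k+1}(z)}{\Phi_1(\infty)\Phi_k(z)},&&z\in\CC\setminus(\Delta_k\cup\Delta_{k+1}),\label{limPsi}
\end{align}
and the convergence is locally uniform.
\end{theorem}

The main theorem of \cite{LL2} is the case $m=2$, $\Delta_1\cap\Delta_2=\emptyset$, $E_1=E_2=\emptyset$, $n_1-n_2=O(1)$. Some restriction on the direction of $\n$ is unavoidable, since for $\n=(n_1,0,\dots,0)$ the ratio $\wt Q_\n/Q_\n$ does not depend on $\rho_2$.

Compatibility can be verified locally. For a pair $\sigma,\wt\sigma$ on $\Delta$ and a point $x\in\Delta$, consider the conditions
\begin{itemize}
\item[(A)] $|t-x|^Nd\sigma(t)\le d\wt\sigma(t)$ and $|t-x|^Nd\wt\sigma(t)\le d\sigma(t)$ near $x$, for some $N$;
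\item[(S)] $\log\sigma'$ and $\log\wt\sigma'$ are $\omega_\Delta$-integrable near $x$.
\end{itemize}

\begin{corollary}\label{local}
Suppose that for each $k$ we have $\sigma_k',\wt\sigma_k'>0$ a.e., that {\rm(A)} or {\rm(S)} holds at every point of $\Delta_k$, and that {\rm(A)} holds on $\Delta_k\cap\Delta_{k\pm1}$. Then \eqref{limQ} and \eqref{limPsi} hold for $\Lambda$ as in Theorem \ref{main}.
\end{corollary}

For example, on $[-1,1]$ one may take $\sigma'=e^{-1/|x|}$ and $\rho=\exp(-|x-\frac12|^{-1/2})$. Neither classical condition covers this pair.

Our second theorem shows that the corollary is sharp in both alternatives. We say that $\rho$ is of \emph{power type} at $x$ if $|t-x|^N\le\rho(t)\le|t-x|^{-N}$ for some $N$ and a.e.\ $t$ near $x$.

\begin{theorem}\label{sharp}
Assume that there are no contact points, let $\Lambda$ be as in Theorem \ref{main}, and fix $k$ and $x_0\in\Delta_k$. In each of the following situations the remaining data can be chosen so that, with $\wt\sigma_i=\rho_i\sigma_i$, the family $(\wt Q_\n/Q_\n)_{\n\in\Lambda}$ is not locally bounded in $\CC\setminus\Delta_1$.
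\begin{itemize}
\item[a)] Functions $\rho_i$ with $\log\rho_i\in L^1(\omega_{\Delta_i})$ are given, and $\rho_k$ is not of power type at $x_0$. The $\sigma_i$ can then be taken absolutely continuous, with $\rho_i\in L^1(\sigma_i)$, and such that {\rm(S)} holds everywhere, except for $i=k$ at $x_0$.
\item[b)] Measures $\sigma_i$ with $\sigma_i'>0$ a.e.\ are given, and $\log\sigma_k'$ is not $\omega_{\Delta_k}$-integrable on any neighborhood of $x_0$. One can then take $\rho_i=1$ for $i\ne k$, and $\rho_k\ge1$ bounded outside every neighborhood of $x_0$, with $\rho_k\in L^1(\sigma_k)$ and $\log\rho_k\in L^1(\omega_{\Delta_k})$.
\end{itemize}
\end{theorem}

Without contact points we thus obtain an exact criterion. Fix arbitrary sets $X_i\subset\Delta_i$ and functions $\rho_i$ with $\log\rho_i\in L^1(\omega_{\Delta_i})$. Consider all absolutely continuous $\sigma_i$ with $\sigma_i'>0$ a.e.\ and $\rho_i\in L^1(\sigma_i)$ that satisfy Szeg\H{o}'s condition near each point outside $X_i$. Then \eqref{limQ} holds for all of them \emph{if and only if} each $\rho_i$ is of power type at every point of $X_i$.

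Section \ref{aux} contains the auxiliary results, of which the central one is Lemma \ref{relative}. Theorem \ref{main} and its corollary are proved in Section \ref{proofmain}, and Theorem \ref{sharp} in Section \ref{proofsharp}. The description of the limit by a system of Szeg\H{o} functions comes from \cite{Apt,GL,LL2}. We replace the topological fixed point theorems used there by an a priori estimate.

\section{Auxiliary results}\label{aux}

We usually omit the subscript $\n$. The letters $C,c$ denote positive constants independent of the degrees. Without contact points the first lemma is known \cite{GRS}; we check that the usual proof applies in general.

\begin{lemma}\label{algebra}
Let $\n\in\Z_+^m(\circledast)$. Then $Q_\n$ is uniquely determined, and $\Psi_{k-1}$ has exactly $N_k$ zeros in $\C\setminus\Delta_{k-1}$, all simple and interior to $\Delta_k$. Put $w_k=|Q_{k-1}Q_{k+1}|$, $h_1=1$, and recursively
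\begin{equation}\label{defmu}
d\mu_k=\frac{|h_k|\,d\sigma_k}{w_k},\qquad \kappa_k=\|Q_k\|^{-1}_{L^2(\mu_k)},\qquad q_k=\kappa_kQ_k,\qquad
h_{k+1}(z)=\int\frac{q_k^2(x)\,d\mu_k(x)}{z-x}.
\end{equation}
Then $q_k$ is the orthonormal polynomial of degree $N_k$ of the finite measure $\mu_k$, and
\begin{equation}\label{Psi}
\Psi_k=\pm(\kappa_1\cdots\kappa_k)^{-2}\,h_{k+1}Q_{k+1}/Q_k,
\end{equation}
with a sign depending only on $\n$, $k$ and the intervals.
\end{lemma}

\begin{proof}
Form the $\Psi_k$ from any real solution $Q\not\equiv0$ of \eqref{orth} of degree at most $|\n|$. By \eqref{finite} all integrals below converge absolutely. No $\Psi_k$ vanishes identically, because each $\sigma_k$ has an absolutely continuous part. We have
\begin{equation}\label{orthk}
\int A\,\Psi_{k-1}\,ds_{k,j}=0,\qquad \deg A<n_j,\quad k\le j\le m.
\end{equation}
This follows by induction on $k$, since for $j>k$
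\[
\int A\Psi_k\,ds_{k+1,j}=\iint\frac{A(t)-A(x)}{t-x}\Psi_{k-1}(x)\,d\sigma_k(x)\,ds_{k+1,j}(t)-\int A\Psi_{k-1}\,ds_{k,j},
\]
and the quotient has degree at most $n_j-2<n_k$ in $x$.

By \cite[Theorem 1.1]{FL}, a form $A_k+\sum_{j>k}A_j\wh s_{k+1,j}$ with real polynomials $A_j$, $\deg A_j<n_j$, not all zero, has at most $N_k-1$ zeros in $\C\setminus\Delta_{k+1}$. Any $N_k-1$ real zeros off $\Delta_{k+1}$ can be prescribed. So some form changes sign on $\Delta_k$ exactly at any given set of fewer than $N_k$ interior points. By \eqref{orthk}, $\Psi_{k-1}$ therefore has at least $N_k$ sign changes inside $\Delta_k$.

Next, let $W$ be a real polynomial without zeros on $\Delta_k$ such that $\Psi_k/W$ is holomorphic off $\Delta_k$. By \eqref{orthk}, $\Psi_k=O(z^{-n_k-1})$ at infinity. Cauchy's theorem and formula give
\begin{equation}\label{cauchy}
\int x^\nu\,\frac{\Psi_{k-1}\,d\sigma_k}{W}=0\quad(\nu<n_k+\deg W),\qquad
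\frac{\Psi_k(z)}{W(z)}=\int\frac{\Psi_{k-1}(x)\,d\sigma_k(x)}{(z-x)W(x)}.
\end{equation}
Hence $\Psi_{k-1}$ has at least $n_k+\deg W$ zeros inside $\Delta_k$. As $\Psi_0$ has at most $N_1$ zeros, induction shows that $\Psi_{k-1}$ has at most $N_k$ zeros off $\Delta_{k-1}$. This proves the assertion on zeros. In particular every solution $Q$ has degree $|\n|$, which gives uniqueness.

Finally take $W=Q_{k+1}$ and $H_k=Q_{k-1}\Psi_{k-1}/Q_k$. By \eqref{cauchy}, $Q_k$ is orthogonal to all polynomials of lower degree with respect to $H_k\,d\sigma_k/(Q_{k-1}Q_{k+1})$, and $H_{k+1}$ is the Cauchy transform of $Q_k^2$ times this measure. By induction these measures have constant sign and $H_{k+1}=\pm(\kappa_1\cdots\kappa_k)^{-2}h_{k+1}$.
\end{proof}

Let $L=C_0-\log|\delta|$ and $\beta_k=\sin\frac{\pi k}{m+1}$. Consider vectors $u=(u_1,\dots,u_m)$ with $u_k$ continuous on $J_k$. With $u_0=u_{m+1}=0$, put
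\[
\|u\|=\max_k\sup_{J_k}\frac{|u_k|}{\beta_kL},\qquad (Tu)_k=\tfrac12P_{\Delta_k}[u_{k-1}+u_{k+1}].
\]

\begin{lemma}\label{contraction}
If $C_0$ is large, then $\|T\|<1$. Without contact points this remains true when each $P_{\Delta_k}$ is replaced by $P_E$ for some regular $E\subset\Delta_k$. Under the hypotheses of Theorem \ref{main}, system \eqref{system} has exactly one solution.
\end{lemma}

\begin{proof}
For a polynomial $A$ and a regular set $E$,
\begin{equation}\label{green}
\log|A|=P_E[\log|A|]+(\deg A)\,G_E(\cdot,\infty)-\sum_{y\notin E,\ A(y)=0}G_E(\cdot,y).
\end{equation}
With $A=\delta$ this gives $P_{\Delta_k}[L]\le L+C_1$ on $J_k$, where $C_1$ does not depend on $C_0$. Since $\beta_{k-1}+\beta_{k+1}=2\beta_k\cos\frac\pi{m+1}$, we get $\|T\|\le(1+C_1/\min L)\cos\frac\pi{m+1}$, the minimum being over $\bigcup_k\Delta_k$. This is less than $1$ for large $C_0$. Without contact points $L$ is constant and only $P_E[1]=1$ is used.

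For $u_k=\log\Phi_k$, system \eqref{system} reads $u=Tu-\frac12(P_{\Delta_k}[\log\rho_k])_k$ with $\|u\|<\infty$. The last vector has finite norm. Indeed, $|\log\rho_k|\le CL$ a.e.\ near $\Delta_k\cap\Delta_{k\pm1}$, while on the rest of $\Delta_k$ the function $\log\rho_k$ is $\omega_{\Delta_k}$-integrable (note that $\omega_{\Delta_k}\le\omega_{E_k}$ on $E_k$) and the kernel in \eqref{poisson} is bounded for $z\in J_k$.
\end{proof}

The next four lemmas concern a single interval, which we take to be $\Delta=[-1,1]$. We write $\omega=\omega_\Delta$, and on $\Delta$ a Cauchy transform means its boundary value from above. We use two known properties of a Parreau--Widom set $E$; see \cite{Chr} and \cite{SY}, in particular \cite[Theorem D]{SY}. For finite unions of intervals they are classical.
\begin{itemize}
\item[(W1)] $\omega_E$ is absolutely continuous and $\int\log^+\omega_E'\,d\omega_E<\infty$.
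\item[(W2)] The Cauchy transform of a finite positive measure on $E$ belongs to the Smirnov class of $\CC\setminus E$. Consequently $\log^+|\wh\nu|\le P_E[\log^+|\wh\nu|]$ off $E$ for every finite real measure $\nu$ on $E$.
\end{itemize}

Call a family of functions on $\Delta$ \emph{tame} if it is bounded in $L^s(dx)$ for some $s>0$. Sums and products of tame families are tame, and so is the reciprocal of a fixed polynomial. Call a set $K$ \emph{exterior} if it is the union of a compact subset of $\C\setminus\Delta$ and a bounded subset of $\R\setminus\Delta$.

\begin{lemma}\label{tame}
\begin{itemize}
\item[a)] If $f$ runs over a tame family and $E\subset\Delta$ is a Parreau--Widom set, the functions $\log^+|f|$ are uniformly integrable with respect to $\omega_E$.
\item[b)] The Cauchy transforms of real measures on $\Delta$ of variation at most $1$ form a tame family. The functions $1/\wh\nu$, with $\nu$ a probability measure on $\Delta$, form a tame family that is uniformly bounded on each exterior set.
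\item[c)] Let $p_l$ be the orthonormal polynomial of degree $l$ of a measure $\mu$ on $\Delta$. The functions $A/p_l$, where $\deg A\le l$ and $\|A\|_{L^2(\mu)}\le1$, form a tame family as $A,l,\mu$ vary. On an exterior set they are bounded by $C/\dist(z,\Delta)$.
\item[d)] The functions $W/p_l^2$, where $W\ge0$ on $\Delta$ is a polynomial with $\deg W\le2l-2$ and $\int W\,d\mu\le1$, form a tame family.
\end{itemize}
\end{lemma}

\begin{proof}
a) From $xy\le e^x+y\log^+y$ we get
\[
s\int\log^+\frac{|f|}M\,d\omega_E\le M^{-s}\int|f|^sdx+\int_{|f|>M}\log^+\omega_E'\,d\omega_E .
\]
By (W1) the right side tends to $0$ uniformly in $f$ as $M\to\infty$.

b) The first assertion follows from Kolmogorov's weak type inequality. For a probability measure, $1/\wh\nu(z)=z-x_*-\wh\tau(z)$, where $x_*$ is the mean of $\nu$ and $\tau$ is a positive measure on $\Delta$ whose mass is the variance of $\nu$. Also $|\wh\nu(z)|\ge1/(1+|z|)$ for real $z\notin\Delta$. These facts give the second assertion.

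c) Let $\nu=p_l^2\mu$. The polynomial $(A(z)p_l(x)-A(x)p_l(z))/(z-x)$ in $x$ is orthogonal to $p_l$, so
\begin{equation}\label{identity}
\frac{A(z)}{p_l(z)}\,\wh\nu(z)=\int\frac{A(x)p_l(x)}{z-x}\,d\mu(x).
\end{equation}
The measure $Ap_l\mu$ has variation at most $1$, and b) applies.

d) By the Luk\'acs theorem, $W=A^2+(1-x^2)B^2$ with $\deg A\le l-1$ and $\deg B\le l-2$. Apply c) to $A$ and to $(1-x^2)B$.
\end{proof}

\begin{definition}\label{admissible}
Let $\sigma$ be a finite positive measure on $\Delta$ with $\sigma'>0$ a.e. A sequence of finite measures $d\mu_n=g_n\,d\sigma/V_n$, with $n$ in an infinite set of positive integers, is \emph{admissible} if
\begin{itemize}
\item[i)] $V_n$ is a polynomial, positive on $\Delta$, and $r_n:=2n-\deg V_n\to\infty$;
\item[ii)] $\Pi^2\le g_n$ and $\Pi^2g_n\le1$ on $\Delta$, for a fixed real polynomial $\Pi\not\equiv0$;
\item[iii)] $g_n$ converges pointwise to a function $g$ off the zeros of $\Pi$.
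\end{itemize}
\end{definition}

Let $p_{n,l}$ be the orthonormal polynomials of $\mu_n$, and $p_n=p_{n,n}$. Put $z=(\zeta+1/\zeta)/2$, $|\zeta|\le1$, and lift $\mu_n$ to a symmetric measure of the same mass on the unit circle. Then $\omega$ lifts to normalized arc length. Let $\varphi_{n,l}$ be the orthonormal polynomials of the lifted measure, $\varphi_{n,l}^*$ the reversed polynomials, and $b_{n,l}=\varphi_{n,l}/\varphi_{n,l}^*$. The $\varphi_{n,l}^*$ have no zeros in the closed disk, and the $b_{n,l}$ are finite Blaschke products. Szeg\H{o}'s formula \cite[Theorem 11.5]{Sz} reads
\begin{equation}\label{szego}
p_{n,l}(z)=\zeta^{-l}\varphi^*_{n,2l}(\zeta)\,\frac{1+b_{n,2l}(\zeta)}{\sqrt{2(1+b_{n,2l}(0))}}.
\end{equation}
The next lemma is a form of Rakhmanov's theorem for varying measures; compare \cite{CL}. The use of H\"older's inequality is taken from the known short proofs of that theorem, see \cite{Rak} and \cite[Chapter 9]{Si}.

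\begin{lemma}\label{rakhmanov}
Let $(\mu_n)$ be admissible and fix $j\in\Z$. Then
\begin{itemize}
\item[a)] $|\varphi_{n,2n+j}|^2\mu_n\to\omega$ in variation, and $b_{n,2n+j}\to0$ locally uniformly in the disk;
\item[b)] $p_n^2\mu_n\to\omega$ weakly;
\item[c)] the functions $(p_{n,n+j}/p_{n,n+j-1})^{\pm1}$ are tame, and $p_{n,n+j}/p_{n,n+j-1}$ is uniformly bounded on each exterior set.
\end{itemize}
\end{lemma}

\begin{proof}
Let $l=2n+j$ and $\varphi=\varphi_{n,l}$. Let $\tau=\Pi^2g\sigma$, with no mass at the zeros of $\Pi$. Denote by $v_n$ and $v$ the densities with respect to $\omega$ of the absolutely continuous parts of $\mu_n$ and $\tau$. The measures $\mu_n$ and $|\varphi|^{-2}\omega$ have the same moments up to order $l$. Hence, for a polynomial $f>0$ on $\Delta$ and large $n$, H\"older's inequality gives
\[
\Big(\int(f\Pi^2V_nv_n)^{1/3}d\omega\Big)^3\le\int\frac{f\Pi^2V_n}{|\varphi|^2}\,d\omega\,\Big(\int|\varphi|v_n^{1/2}d\omega\Big)^2
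=\int f\Pi^2g_n\,d\sigma\,\Big(\int|\varphi|v_n^{1/2}d\omega\Big)^2 .
\]
By dominated convergence,
\[
\Big(\int(fv)^{1/3}d\omega\Big)^3\le\int f\,d\tau\cdot\liminf_n\Big(\int|\varphi|v_n^{1/2}d\omega\Big)^2 .
\]
Both sides are continuous in $f\in L^1(\tau)$. So we may take $f=1/v$ off a null set carrying the singular part of $\tau$, and $f=0$ on that set. The lower limit is therefore at least $1$. As $\int|\varphi|^2d\mu_n=1$, it follows that $|\varphi|v_n^{1/2}\to1$ in $L^2(\omega)$ and $|\varphi|^2\mu_n\to\omega$ in variation.

The Verblunsky coefficients are real and equal $\alpha_{n,l}=\int\zeta b_{n,l}|\varphi|^2d\mu_n$. Since $\zeta b_{n,l}$ has mean zero on the circle, $\alpha_{n,l}\to0$ for each $j$. The recurrence
\[
b_{n,l+1}=\frac{\zeta b_{n,l}-\alpha_{n,l}}{1-\alpha_{n,l}\zeta b_{n,l}}
\]
now gives $|b_{n,l}(\zeta)|\le|\zeta|^i+o(1)$ for every fixed $i$. This proves a).

On the circle, $p_n^2=|\varphi_{n,2n}|^2(1+\mathrm{Re}\,b_{n,2n})/(1+b_{n,2n}(0))$, and each Taylor coefficient of $b_{n,2n}$ tends to $0$. This proves b).

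By \eqref{szego} at $\zeta=0$ and $\varphi^*_{n,l}(0)=(1-\alpha_{n,l}^2)^{1/2}\varphi^*_{n,l+1}(0)$, the quotient of the leading coefficients of $p_{n,n+j-1}$ and $p_{n,n+j}$ tends to $1/2$. Their ratio is this quotient times the Cauchy transform of a probability measure on $\Delta$. So c) follows from Lemma \ref{tame} b).
\end{proof}

\begin{lemma}\label{relative}
Let $\sigma,\wt\sigma$ be $E$-compatible, with $\rho=\wt\sigma'/\sigma'$. Let $d\mu_n=g_n\,d\sigma/V_n$ and $d\wt\mu_n=\wt g_n\,d\wt\sigma/V_n$ be admissible. Then
\[
R_n:=\wt p_n/p_n\longrightarrow\mathsf S_\Delta(\rho\,\wt g/g;\cdot)
\]
locally uniformly in $\CC\setminus\Delta$. Moreover, there is an integer $d$ such that $|R_n(z)|\le C_K\dist(z,\Delta)^{-d-1}$ on every exterior set $K$ whose closure misses $E$.
\end{lemma}

\begin{proof}
Choose a real polynomial $\Pi$, with all zeros in $\Delta$, that serves in Definition \ref{admissible} for both sequences and satisfies $\Pi^2\mu_n\le\wt\mu_n$ on $\Delta\setminus E$. Let $d=\deg\Pi$ and $\nu_n=p_n^2\mu_n$. Identity \eqref{identity} with $A=\Pi\wt p_{n,n-d}$ gives
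\begin{equation}\label{split}
R_n=U_n(X_n+Y_n),\qquad U_n=\frac{\wt p_n}{\Pi\,\wt p_{n,n-d}\,\wh\nu_n},
\end{equation}
where $X_n$ and $Y_n$ are the Cauchy transforms of the restrictions of $Ap_n\mu_n$ to $\Delta\setminus E$ and to $E$. By the Cauchy--Schwarz inequality, the first restriction has variation at most $1$. So $X_n$ is tame. By Lemmas \ref{tame} b) and \ref{rakhmanov} c), $U_n^{\pm1}$ is tame as well.

We have no bound for the variation of the second restriction. Instead we estimate $Y_n$ on $E$ and use its analyticity off $E$. (If $E=\emptyset$, then $Y_n=0$.) The family
\[
R_n^2\,\wt\sigma'=\big(\wt p_n^{\,2}\wt\mu_n'\big)\cdot\frac{\Pi^2V_n}{p_n^2}\cdot\frac1{\Pi^2\wt g_n}
\]
is tame: the first factor is bounded in $L^1(dx)$, Lemma \ref{tame} d) applies to the second, and the third is at most $\Pi^{-4}$. Thus $|Y_n|\le|X_n|+|R_n/U_n|$ is at most $1+(\wt\sigma')^{-1/2}$ times a tame family. By Lemma \ref{tame} a) and Definition \ref{compatible} i), the functions $\log^+|Y_n|$ are uniformly integrable with respect to $\omega_E$.

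Apply (W2) to $Y_n/M$ at the points of $\Delta\setminus E$ and integrate. Since $\omega_E$ is the balayage of $\omega$ onto $E$,
\[
\int_\Delta\log^+\frac{|Y_n|}M\,d\omega\le\int_E\log^+\frac{|Y_n|}M\,d\omega_E,\qquad M>0 .
\]
Hence $\log^+|Y_n|$, and by \eqref{split} also $\log^+|R_n|$, is uniformly integrable with respect to $\omega$. Exchanging the two sequences, we see that $\log|R_n|$ is uniformly integrable.

The function $\log(1+b_{n,2n})$ has imaginary part bounded by $\pi/2$ and tends to $0$ at the origin, so it is bounded in $H^2$. The same holds with tildes. By \eqref{szego}, the functions $\log|\wt\varphi^*_{n,2n}/\varphi^*_{n,2n}|$ are therefore uniformly integrable on the circle. By Lemma \ref{rakhmanov} a) they converge in measure to $-\frac12\log(\rho\wt g/g)$, and hence they converge in $L^1$. They are harmonic in the closed disk, so the limit formula follows from Poisson's formula, \eqref{szego} and $R_n(\infty)>0$.

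Finally, by (W2) and Harnack's inequality, the $Y_n$ are uniformly bounded on compact subsets of $\CC\setminus E$. On $K$ we also have $|X_n|\le1/\dist(z,\Delta)$ and $|U_n|\le C\dist(z,\Delta)^{-d}$. The last assertion follows from \eqref{split}.
\end{proof}

The two remaining lemmas will put the measures \eqref{defmu} in admissible form.

\begin{lemma}\label{zeros}
Under conditions {\rm i)} and {\rm ii)} of Definition \ref{admissible}, $p_n$ has at least $r_n/200$ zeros in $[-\frac12,\frac12]$ for large $n$.
\end{lemma}

\begin{proof}
Suppose there are $s<r_n/200$ such zeros, and let $Z$ be the monic polynomial formed with them. Put $t=\lfloor r_n/4\rfloor$ and $W=\Pi^2V_nZ^2(1-x^2)^t$. For large $n$ we have $\deg W<2n$. Gauss quadrature, applied to $W$ and to $\Pi^2V_n$, gives
\[
\int W\,d\mu_n\le4^s(3/4)^t\int\Pi^2V_n\,d\mu_n\le4^s(3/4)^t\sigma(\Delta).
\]
By P\'olya's inequality, the set $\{x\in\R:|Z(x)|<16^{-s}\}$ has length at most $1/4$. The integral of $\Pi^4\sigma'$ over sets of length at least $1/4$ is bounded below. Integrating over $[-\frac14,\frac14]$, we thus get $\int W\,d\mu_n\ge c\,16^{-2s}(15/16)^t$. Hence $(5/4)^t\le C\,2^{10s}$. This is false for large $n$, because $(5/4)^{1/4}>2^{1/20}$.
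\end{proof}

\begin{lemma}\label{denominators}
There is $\eta>0$, depending only on the intervals, with the following property. Suppose $\sigma_k'>0$ a.e.\ for all $k$. If $\n\in\Z^m_+(\circledast)$, $n_1-n_m\le\eta|\n|$ and $|\n|$ is large, there are polynomials $V_k$, positive on $\Delta_k$, with
\[
\deg V_k\le2N_k-\eta|\n|,\qquad \|\log(V_k/w_k)\|_{C^1(\Delta_k)}\le C.
\]
Without contact points the assumption $\sigma_k'>0$ is not needed, and both $C$ and the threshold for $|\n|$ depend only on the intervals.
\end{lemma}

\begin{proof}
We construct $V_k$ with $\deg V_k\le2N_k-\eta_k|\n|$, where $\eta_1\ge\dots\ge\eta_m=:\eta$ depend only on the intervals. Take $V_1=w_1$ on $\Delta_1$ and $\eta_1=1$.

Suppose $V_{k-1}$ has been found. Let $\Gamma=\Delta_{k-1}$ if this interval misses $\Delta_k$, and let $\Gamma$ be its middle half otherwise. Then $Q_{k-1}$ has $s\ge\eta_{k-1}|\n|/200$ zeros $y_1,\dots,y_s$ in $\Gamma$. In the first case this holds because $2N_{k-1}\ge\eta_{k-1}|\n|$. In the second it follows from Lemma \ref{zeros}, which applies to $\mu_{k-1}$ because \eqref{defmu} gives
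\begin{equation}\label{hbound}
c\le|h_i|\le C/|\delta|\quad\text{on }\Delta_i,\qquad 1\le i\le m.
\end{equation}

Fix a circle, centered on $\R$, with $\Delta_k$ inside and $\Gamma$ outside. The balayage of $\sum_i\delta_{y_i}$ onto it is at least $\gamma s$ times normalized arc length, where $\gamma\in(0,1)$ depends only on the intervals. Let $t=\lceil(1-\gamma)s/2\rceil$ and subtract $s-2t$ times normalized arc length. We obtain a positive symmetric measure $\lambda$ of mass $2t$ with
\[
\int\log|x-y|\,d\lambda(y)=\sum_i\log|x-y_i|+\mathrm{const},\qquad x\in\Delta_k .
\]
Cut the upper semicircle into $t$ arcs of $\lambda$-mass one, and choose a point $z_i$ on each. The oscillations of $y\mapsto\log|x-y|$ over these arcs have a bounded sum, uniformly in $x\in\Delta_k$, and so do those of its $x$-derivative. Hence $\sum_i\log|x-z_i|^2-\int\log|x-y|\,d\lambda(y)$ is bounded in $C^1(\Delta_k)$.

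We obtain $V_k$ from $w_k$ by replacing $\prod|x-y_i|$ with a suitable positive multiple of $\prod|x-z_i|^2$. Since $N_{k-1}+N_{k+1}=2N_k+n_{k-1}-n_k$ and $n_{k-1}-n_k\le n_1-n_m+2$,
\[
\deg V_k\le2N_k+\eta|\n|-\gamma s+4 .
\]
So $\eta_k=\gamma\eta_{k-1}/600$ works for large $|\n|$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We normalize the ratios as in \cite{LL2}. Let $c_0=c_{m+1}=1$, and let $c_1,\dots,c_m>0$ be the unique solution of
\begin{equation}\label{constants}
\frac{c_k^2}{c_{k-1}c_{k+1}}=\frac{\wt\kappa_k^2}{\kappa_k^2},\qquad 1\le k\le m.
\end{equation}
Put $F_k=c_k\wt Q_k/Q_k$, so that $F_0=F_{m+1}=1$ and $F_k>0$ on $\Delta_{k\pm1}$. By \eqref{constants}, $F_kq_k=(c_{k-1}c_{k+1})^{1/2}\wt q_k$. Thus $F_kq_k$ is the orthonormal polynomial of degree $N_k$ of the measure
\begin{equation}\label{perturbed}
\frac{|\wt h_k|}{F_{k-1}F_{k+1}}\,\frac{d\wt\sigma_k}{w_k}.
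\end{equation}
Exchanging the two systems replaces $F_k$ by $1/F_k$.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that each infinite subset of $\Lambda$ contains a sequence along which \eqref{limQ} and \eqref{limPsi} hold. By Lemma \ref{denominators} and the Arzel\`a--Ascoli theorem, we may assume that each $N_k$ increases strictly and that $V_k/w_k$ and $\wt V_k/\wt w_k$ converge uniformly on $\Delta_k$ to positive functions. The degree $N_k$ plays the role of $n$ in Definition \ref{admissible}.

If $h_k$ converges on $\Delta_k\setminus\Delta_{k-1}$, then $\mu_k$ is admissible by \eqref{hbound}, and $h_{k+1}\to\wh\omega_{\Delta_k}$ by Lemma \ref{rakhmanov} b). By induction this holds for all $k$, and likewise for the second system. In particular,
\begin{equation}\label{hratio}
\wt h_{k+1}/h_{k+1}\to1\quad\text{locally uniformly in }\CC\setminus\Delta_k .
\end{equation}

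Next we prove an a priori bound for the $F_k$. The measures $d\wt\sigma_k/w_k$ are admissible; let $p_l$ be their orthonormal polynomials. Let $K$ be the union of $J_k$ and a compact subset of $\C\setminus\Delta_k$ free of zeros of $\delta$. It is an exterior set whose closure misses $E_k$, and $\dist(z,\Delta_k)\ge c|\delta(z)|$ on $K$. By Lemma \ref{relative} there is an integer $D\ge1$, independent of $k$ and $K$, such that
\begin{equation}\label{step}
|p_{N_k}/q_k|\le C|\delta|^{1-D}\quad\text{on }K.
\end{equation}
Put $B_k=Dk(m+1-k)$, so that $B_{k-1}+B_{k+1}=2(B_k-D)$. Define
\[
M_0=M_{m+1}=1,\qquad M_k=\sup_{J_k}|\delta|^{B_k}F_k .
\]
These numbers are finite for each $\n$, because the zeros of $Q_k$ are interior to $\Delta_k$. The polynomial $A=\delta^{B_k-D}F_kq_k$ has degree $l=N_k+(B_k-D)\deg\delta$. By \eqref{perturbed} and $|\wt h_k|\ge c$,
\[
\int A^2\,\frac{d\wt\sigma_k}{w_k}\le CM_{k-1}M_{k+1}.
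\]
Write $A/q_k=(A/p_l)(p_l/p_{N_k})(p_{N_k}/q_k)$, and estimate the three factors by Lemma \ref{tame} c), Lemma \ref{rakhmanov} c) and \eqref{step}. We obtain
\begin{equation}\label{apriori}
|\delta|^{B_k}|F_k|\le C(M_{k-1}M_{k+1})^{1/2}\quad\text{on }K.
\end{equation}
For $m=1$ the right side is constant. For $m\ge2$ we deduce
\[
2\log M_k\le\log M_{k-1}+\log M_{k+1}+2C'.
\]
So $\log M_k-C'k(m+1-k)$ is convex in $k$ and vanishes at $k=0$ and $k=m+1$. It is therefore non-positive, and the $M_k$ are bounded independently of $\n$. By \eqref{apriori} and the maximum principle, the $F_k$ are locally bounded in $\CC\setminus\Delta_k$. Exchanging the systems gives the same bounds for $1/F_k$.

By Montel's theorem we may assume that $F_k\to F_k^*$ locally uniformly in $\CC\setminus\Delta_k$. The bounds $|\delta|^{B_k}F_k^{\pm1}\le C$ on $J_k$ show that the measures \eqref{perturbed} are admissible, and that $F_k^*$ satisfies the growth condition in \eqref{system}. Apply Lemma \ref{relative} to $\mu_k$ and \eqref{perturbed}. In view of \eqref{hratio}, it gives
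\[
F_k^*=\mathsf S_{\Delta_k}\big(\rho_k/(F_{k-1}^*F_{k+1}^*);\cdot\big).
\]
Hence $F_k^*=\Phi_k$ by Lemma \ref{contraction}. Since $c_k=F_k(\infty)$, this proves \eqref{limQ}.

By \eqref{constants}, $\prod_{j\le k}\wt\kappa_j^2/\kappa_j^2=c_1c_k/c_{k+1}$. So \eqref{Psi} gives
\[
\frac{\wt\Psi_k}{\Psi_k}=\frac{F_{k+1}}{c_1F_k}\,\frac{\wt h_{k+1}}{h_{k+1}},
\]
and \eqref{limPsi} follows from \eqref{hratio}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
Both (A) and (S) hold on relatively open subsets of $\Delta_k$. So the set where (A) fails is a compact subset of the relatively open set $O$ of points outside $\Delta_{k\pm1}$ where (S) holds. By Fubini's theorem, for a.e.\ $e\in O$ the function $(|\log\sigma_k'(x)|+|\log\wt\sigma_k'(x)|)\,|x-e|^{-1/2}$ is integrable near $e$.

Cover the compact set by the relative interiors of finitely many closed intervals in $O$ whose endpoints are such points $e$ or endpoints of $\Delta_k$. Let $E_k$ be their union. Since $\omega_{E_k}'(x)\le C\dist(x,\partial E_k)^{-1/2}$, condition i) of Definition \ref{compatible} holds. The closure of $\Delta_k\setminus E_k$ is covered by finitely many of the neighborhoods in (A), which gives ii). Now Theorem \ref{main} applies.
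\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

In this section there are no contact points. Fix $R$ with $\Delta_1\subset\{|z|<R\}$ and put
\[
D_\n=\max_{|z|=R}\big|\log|\wt Q_\n(z)/Q_\n(z)|\big| .
\]
The logarithm is harmonic off $\Delta_1$ and vanishes at infinity. By Harnack's inequality it is enough to make $D_\n$ unbounded on $\Lambda$.

For fixed $\n$, the linear system \eqref{orth} is non-singular, so $D_\n$ is continuous under weak convergence of the generating measures. In each part we show that some $D_\n$ can be made arbitrarily large by an arbitrarily small change of the measures, arbitrarily close to $x_0$. We then iterate. The successive changes are taken summable, in neighborhoods shrinking to $x_0$, and so small that the inequalities $D_{\n_j}>j$ already obtained persist in the limit.

\begin{lemma}\label{source}
Let $E_i=\Delta_i$ for $i\ne k$, and let $E_k\subset\Delta_k$ be a finite union of intervals. For $\ell\ge1$, let $u_i^\ell$ be harmonic in $\CC\setminus\Delta_i$ and symmetric about $\R$, with $u_0^\ell=u_{m+1}^\ell=0$. Suppose that
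\[
\ell^{-1}\big(u_i^\ell-\tfrac12P_{E_i}[u^\ell_{i-1}+u^\ell_{i+1}]\big)
\]
converges locally uniformly in $\CC\setminus\Delta_i$, to $0$ if $i\neq k$ and to an unbounded function if $i=k$. Then $\max_{|z|=R}|u_1^\ell(z)-u_1^\ell(\infty)|\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{contraction}, $u_i^\ell/\ell$ converges uniformly on $J_i$, and hence locally uniformly off $\Delta_i$, to a symmetric harmonic function $v_i$. Here $v_k$ is unbounded, and $v_i=\frac12P_{\Delta_i}[v_{i-1}+v_{i+1}]$ for $i\ne k$. It suffices to show that $v_1$ is not constant.

If $i<k$ and $v_{i-1},v_i$ are constant, then $v_{i+1}$ is constant on $\Delta_i$. By symmetry its gradient vanishes there, so $v_{i+1}$ is constant. Thus a constant $v_1$ would force $v_k$ to be constant, which it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} a)]
Write $\rho=\rho_k$. Exchanging the two systems if necessary, we may assume that it is the lower power bound for $\rho$ that fails for all $N$. Then there are points $\xi_j$ of approximate continuity of $\rho$ such that, with $d_j=|\xi_j-x_0|$,
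\[
0<d_{j+1}\le d_j/2,\qquad 0<\rho(\xi_j)\le d_j^{\,j}.
\]
Take $d\sigma_i=dx/(1+\rho_i)$ for $i\ne k$. Call $f$ a \emph{trial weight} if $f(1+\rho)$ lies between two positive constants on $\Delta_k$. We prove the following claim.

\emph{Given a trial weight $f$, $0<\varepsilon<1$ and $M>0$, there is a trial weight $f^*$, equal to $f$ for $|x-x_0|\ge\varepsilon$, such that $\int|f^*-f|(1+\rho)\,dx<\varepsilon$ and $D_\n>M$ for some $\n\in\Lambda$ when $d\sigma_k=f^*dx$.}

The iteration described above then produces a weight that agrees with a trial weight outside each neighborhood of $x_0$. So (S) holds off $x_0$, and part a) follows.

Choose a relatively open interval $I\ni x_0$ of $\Delta_k$, within distance $\varepsilon$ of $x_0$, with $\int_If(1+\rho)\,dx<\varepsilon/3$. As in the proof of Corollary \ref{local}, we can arrange that $E=\Delta_k\setminus I$ consists of one or two intervals and that $\log\rho\in L^1(\omega_E)$. Put $E_k=E$, and $E_i=\Delta_i$ for $i\neq k$. Consider all systems generated by
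\begin{equation}\label{class}
(\sigma_1,\dots,\ f1_E\,dx+\nu,\ \dots,\sigma_m)\quad\text{or}\quad(\rho_1\sigma_1,\dots,\ \rho f1_E\,dx+\nu,\ \dots,\rho_m\sigma_m),
\end{equation}
where $\nu\ge0$ has mass at most $1$ and is carried by at most $\ell$ points of $I$. Below, $\n\in\Lambda$ is large, and the constants in $O(\cdot)$ depend on none of $\ell,\nu,\n$.

\emph{Step 1: estimates for the systems \eqref{class}.} By Lemmas \ref{denominators} and \ref{tame} d), the functions $w_i/q_i^2$ form a tame family. The functions $q_i^2\sigma_i'/w_i$ are bounded in $L^1(dx)$. Hence $\log(q_i^2/w_i)$ is bounded in $L^1(\omega_{E_i})$. By \eqref{green},
\begin{equation}\label{formula}
\log|q_i|=N_iG_{E_i}(\cdot,\infty)+\tfrac12P_{E_i}[\log w_i]-Z_i+O(1)
\end{equation}
locally uniformly off $E_i$. Here $Z_i=0$ for $i\ne k$, and $Z_k=\sum G_E(\cdot,y)$, summed over the zeros $y$ of $q_k$ in $I$. There are at most $\ell+1$ of these, since $\mu_k$ has mass between any two zeros. Formula \eqref{formula} also holds for the orthonormal polynomial of degree $N_k$ of $\mu_k|_E$, which has at most one zero in $I$.

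For any two systems \eqref{class}, put $u_i=\log|F_i|$, with $F_i$ as in Section \ref{proofmain}. Subtracting the formulas \eqref{formula} and using \eqref{constants}, we get
\begin{equation}\label{linear}
u_i=\tfrac12P_{E_i}[u_{i-1}+u_{i+1}]+Z_i-\wt Z_i+O(1).
\end{equation}
By Lemma \ref{contraction}, $u_i=O(\ell)$ on $J_i$. Therefore the function
\[
\Theta=2N_kG_E(\cdot,\infty)+P_E[\log w_k]-\log w_k\quad\text{on }I
\]
changes by only $O(\ell)$ from one system to another. Let $\Theta_0$ be this function for the first system in \eqref{class} with $\nu=0$. Applying \eqref{green} to $V_k$ gives $\Theta_0\ge\eta|\n|G_E(\cdot,\infty)-O(1)$. So $\Theta_0\to\infty$ pointwise on $I$ along $\Lambda$.

\emph{Step 2: choice of the masses.} Let $j$ run over $j_0<j\le j_0+\ell$, where $j_0\ge\ell$ is large depending on $\ell$ but not on $\n$. Put
\[
t_j=d_j^{-3(\ell+1)}e^{-\Theta_0(\xi_j)},
\]
and take $\n\in\Lambda$ so large that $\sum t_j(1+\rho(\xi_j))<\varepsilon/3$. We use $\nu=\sum t_j\delta_{\xi_j}$ in the first system and $\rho\nu$ in the second.

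Since $\int q_k^2\,d\mu_k=1$, we have $t_jq_k^2(\xi_j)/w_k(\xi_j)=O(1)$. By \eqref{formula},
\[
2Z_k(\xi_j)\ge3(\ell+1)\log(1/d_j)-O(\ell).
\]
On $I$ we have $G_E(x,y)\le\log(1/|x-y|)+O(1)$. If $q_k$ had no zero within $d_j/4$ of $\xi_j$, we would get $Z_k(\xi_j)\le(\ell+1)\log(1/d_j)+O(\ell)$, a contradiction for large $j_0$. These $\ell$ neighborhoods are disjoint, and at most one other zero lies in $I$. Hence
\[
Z_k/\ell\to G_E(\cdot,x_0)\quad\text{locally uniformly off $\Delta_k$, as }\ell\to\infty .
\]

For the second system, let $p$ be the orthonormal polynomial of degree $N_k$ of $\wt\mu_k|_E$. By \eqref{formula}, for large $j_0$,
\[
p^2(\xi_j)\,\wt\mu_k(\{\xi_j\})\le\rho(\xi_j)\,d_j^{-3(\ell+1)}e^{O(\ell)}\le1/\ell .
\]
So $\int p^2d\wt\mu_k\le2$. By the extremal property of $\wt q_k$, the number $\wt\kappa_k$ is at least $2^{-1/2}$ times the leading coefficient of $p$. Comparing \eqref{formula} for $\wt q_k$ and for $p$ at infinity gives $\wt Z_k(\infty)=O(1)$. By Harnack's inequality, $\wt Z_k=O(1)$ locally uniformly off $\Delta_k$.

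\emph{Step 3: conclusion.} We have $\log|\wt Q_\n/Q_\n|=u_1-u_1(\infty)$. By \eqref{linear} and Lemma \ref{source}, $D_\n>M$ once $\ell$ is large. Fix $\ell$ and $\n$. Spread each mass $t_j$ uniformly over a set of positive length, very close to $\xi_j$, on which $\rho$ is very close to $\rho(\xi_j)$. Then add a very small multiple of $dx/(1+\rho)$ on $I$. This approximates both $\sigma_k$ and $\rho\sigma_k$ weakly, and it gives the required trial weight $f^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} b)]
The idea of placing added mass on a set of small length is from \cite{BKS}. Write $\omega=\omega_{\Delta_k}$. By the iteration described above, it suffices to prove the following claim.

\emph{Given a bounded $\rho\ge1$ and $\varepsilon,M>0$, there is a bounded $\psi\ge0$, vanishing at $x_0$ and for $|x-x_0|\ge\varepsilon$, such that $\int\psi\,d\sigma_k<\varepsilon$, $\int\log(1+\psi)\,d\omega<\varepsilon$, and $D_\n>M$ for some $\n\in\Lambda$ when $\rho_k=\rho+\psi$.}

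Let $\phi_\ell=\min(H_\ell,\log^+(1/\sigma_k'))$ for $|x-x_0|<1/\ell$. Set $\phi_\ell=0$ elsewhere, and also on a null set that contains $x_0$ and carries the singular part of $\sigma_k$. By hypothesis, the constant $H_\ell$ can be chosen so that $\int\phi_\ell\,d\omega=2\ell$. The function $\psi_0=\rho(e^{\phi_\ell}-1)$ is bounded, and $\int\psi_0\,d\sigma_k\le2\|\rho\|_\infty/\ell$.

Theorem \ref{main} applies to $\rho_k=\rho+\psi_0=\rho e^{\phi_\ell}$. As $\ell\to\infty$, the function $P_{\Delta_k}[\log\rho_k]/(2\ell)$ tends locally uniformly to the kernel in \eqref{poisson} at $x=x_0$, which is unbounded in $z$. Apply Lemma \ref{source} to $u_i^\ell=-\log|\Phi_i|$. Together with \eqref{limQ}, it shows that for every large $\ell$ there is $\n\in\Lambda$ with $D_\n>M$. Fix such $\ell>2\|\rho\|_\infty/\varepsilon$ and $\n$.

Now put $\psi=t\psi_01_X$, where $X$ is the set of $x$ such that the fractional part of $jx$ is less than $1/t$. For fixed $t>1$ and $j\to\infty$, the functions $t1_X$ tend to $1$ weak* in $L^\infty(dx)$. Since $\psi_0\sigma_k$ is absolutely continuous, $\psi\sigma_k\to\psi_0\sigma_k$ weakly. Moreover,
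\[
\limsup_{j\to\infty}\int\log(1+\psi)\,d\omega\le t^{-1}\log(1+t\|\psi_0\|_\infty).
\]
Choosing first $t$ and then $j$ large proves the claim.
\end{proof}

Theorem \ref{sharp} concerns conditions imposed on the measures and on the perturbations separately. It does not say that (A) or (S) is necessary for an individual pair. For example, on $[-1,1]$ let $\sigma'=e^{-1/|x|}$, $\rho=1$ for $x<0$, and $\sigma'=1$, $\rho=\exp(-x^{-1/4})$ for $x>0$. Both local conditions fail at $0$, but Theorem \ref{main} applies with $E=[0,1]$. We have not obtained a description of all individual pairs for which \eqref{limQ} holds, nor the largest admissible value of $\eta$.

\end{document}
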